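\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\MM{\mathbb M}
\def\fg{\mathfrak g}
\def\ldb{\mathopen{\{\!\!\{}} \def\rdb{\mathclose{\}\!\!\}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{\bf Symplectic leaves of trace-Poisson brackets are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that all symplectic leaves of the representation spaces of a finitely generated double Poisson algebra are algebraic varieties, and we give determinantal equations for them. The leaves of the moduli spaces are also algebraic. There the result covers double quasi-Poisson algebras and arbitrary $H_0$-Poisson structures on formally smooth algebras. We deduce complete sets of rational Casimir functions, the Poisson Dixmier--Moeglin equivalence and, for free algebras, a correspondence between generic leaves and simple quotients of the localized quantization.
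\end{abstract}

\section{Introduction}

Many phase spaces of geometry and mathematical physics are spaces of representations of an associative algebra $A$. Character varieties of surfaces, quiver varieties and the phase spaces of matrix tops are examples. Each comes in a series indexed by the matrix size $N$, and one formula gives the Poisson bracket for all $N$.

Van den Bergh \cite{VdB} explained this by means of \emph{double Poisson brackets} on $A$, which induce Poisson brackets on all the schemes $\Rep_N(A)$. Several weaker structures still induce brackets on the moduli spaces $\Rep_N(A)/\!\!/GL_N$. These are the double quasi-Poisson brackets \cite{VdB,MT}, the modified double brackets \cite{Art}, and the $H_0$-Poisson structures of Crawley-Boevey \cite{CB}. In each case the bracket of two traces is a trace, and one speaks of \emph{trace-Poisson brackets}. They arose independently in the theory of integrable equations with matrix variables \cite{MS,ORS1,ORS2}. Avan, Ragoucy and Rubtsov \cite{ARR} proposed quantum exchange relations for the quadratic ones, and Safonkin \cite{Saf} constructed double star-products for all double Poisson brackets on free algebras.

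To use such a bracket one needs its symplectic leaves and its Casimir functions. Classically, the leaves are the phase spaces and the Casimirs are the input of the Lenard--Magri scheme. After quantization they are expected to give the simple quotients and the centre. Odesskii, Rubtsov and Sokolov set their description as a goal in \cite[\S3]{ORS1}. To our knowledge it has been carried out only for particular brackets.

For a general polynomial Poisson bracket no algebraic description exists. Leaves of positive codimension can be Zariski dense, and there may be no non-constant rational Casimir. Brown and Gordon \cite{BG} call a bracket \emph{algebraic} if its leaves are locally closed subvarieties, and they prove this when there are finitely many leaves. The weaker Poisson Dixmier--Moeglin equivalence holds under finiteness conditions on a torus action \cite{Goo}, but fails in general \cite{BLLM}. For moduli spaces of geometric origin, the leaves are usually obtained as fibres of a restriction map to a boundary \cite{HP,PT}. An abstract double Poisson algebra does not come with such a map.

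We show here that the trace-Poisson bracket of every finitely generated double Poisson algebra is algebraic. No assumption is made on the degree of the bracket or on the singularities of $\Rep_N(A)$. The double bracket attaches to a \emph{pair} of representations a linear operator $\Theta(Y,X)$. The leaf through $X$ is a Zariski open subset of the unique component through $X$ of the determinantal variety
$$
\big\{\,Y\ :\ \rk\,[\,\Theta(Y,X)\mid Y-X\,]\ \le\ \rk\Theta(X,X)\,\big\}.
$$
The reason is that $Y\oplus X$ lies on the leaf of $X\oplus X$ whenever $Y$ lies on the leaf of $X$, and $X\oplus X$ is fixed by a copy of $GL_2$.

The paper is organized as follows. Section 2 fixes the setting, and Section 3 proves the statement above (Theorem \ref{thm:rep}). Section 4 proves algebraicity on the moduli spaces, where the double Jacobi identity is no longer needed (Theorem \ref{thm:mod}). For a free algebra this covers every family of Poisson brackets on matrix invariants in which the bracket of two traces is a trace, independent of $N$. Section 5 constructs and counts the Casimir functions, and Section 6 gives the consequence for quantization.

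Two of the ideas come from elsewhere. Placing $Y-X$ in the corner of a $2\times2$ block matrix is a standard device of free analysis \cite{HKM,Pas,KSV}. The use of $\Theta(Y,X)$ was suggested by the pre-Calabi--Yau interpretation of double brackets \cite{IKV}. Our proofs depend on neither theory.

\section{Trace-Poisson brackets and their leaves}

\subsection{Representation spaces and moduli spaces}

Throughout, $A$ is a unital associative $\C$-algebra with generators $x_1,\dots,x_m$, and $\MM_N$ is the algebra of $N\times N$ matrices. We write $R_N\subset\MM_N^m$ for the reduced variety underlying $\Rep_N(A)$, and $a(X)$ for the value of $a\in A$ at $X\in R_N$. The space $\MM_N^m$ is identified with its dual by $\langle\eta,\xi\rangle=\sum_\alpha\Tr(\eta_\alpha\xi_\alpha)$, and we put $\ell_\eta(X)=\langle\eta,X\rangle$.

The moduli space $M_N=R_N/\!\!/GL_N$ parametrizes semisimple representations. Its coordinate ring is generated by the functions $\Tr a$ \cite{Pro}. On the open set of simple representations the map $X\mapsto[X]$ is a principal $PGL_N$-bundle \cite{Lun}.

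Let $\Der(X)$ be the space of derivations $\theta:A\to\MM_N$ for the bimodule structure given by $X$. We embed it in $\MM_N^m$ by $\theta\mapsto(\theta(x_\alpha))_\alpha$. It is the tangent space of the scheme $\Rep_N(A)$ at $X$, so it contains $T_XR_N$. The differential of $\Tr a$ is $\theta\mapsto\Tr\theta(a)$.

\begin{lem}\label{lem:traces}
\begin{itemize}
\item[(a)] If $X$ is simple, every linear form on $\Der(X)$ which vanishes on inner derivations equals $\theta\mapsto\Tr\theta(a)$ for some $a\in A$.
\item[(b)] Let $Y_1,\dots,Y_k$ be pairwise non-isomorphic simple representations, and $a\in A$. There are $a_1,\dots,a_k\in A$ with $\theta(a_i)=\delta_{ij}\theta(a)$ for all $\theta\in\Der(Y_j)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By duality we must show that $\theta$ is inner if $\Tr\theta(a)=0$ for all $a$. For $a$ in the kernel $I$ of $X$ and any $b$, we have $0=\Tr\theta(ab)=\Tr(\theta(a)b(X))$. Hence $\theta(a)=0$ by Burnside's theorem. So $\theta$ is a derivation of $A/I\simeq\MM_N$, and it is inner.

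(b) The kernels $I_j$ of the $Y_j$ are distinct maximal ideals, so their squares are pairwise comaximal. Choose $a_i\equiv\delta_{ij}a$ modulo $I_j^2$ for all $j$. Every element of $\Der(Y_j)$ vanishes on $I_j^2$.
\end{proof}

\subsection{Double brackets and trace-Poisson structures}

A double bracket is a linear map $A\otimes A\to A\otimes A$, written $\ldb a,b\rdb=\ldb a,b\rdb'\otimes\ldb a,b\rdb''$, such that
$$
\ldb b,a\rdb=-\ldb a,b\rdb''\otimes\ldb a,b\rdb',\qquad
\ldb a,bc\rdb=(b\otimes1)\ldb a,c\rdb+\ldb a,b\rdb(1\otimes c).
$$
By \cite[\S7.5]{VdB} it induces a $GL_N$-invariant skew biderivation on $\Rep_N(A)$:
\begin{equation}\label{PB}
\{a_{ij},b_{kl}\}=\ldb a,b\rdb'_{kj}\,\ldb a,b\rdb''_{il}.
\end{equation}
This descends to $R_N$, because derivations preserve the nilradical in characteristic zero. For a \emph{double Poisson} bracket, \eqref{PB} satisfies the Jacobi identity. For a \emph{double quasi-Poisson} bracket, its Jacobiator is a constant element of $\Lambda^3\mathfrak{gl}_N$ acting by conjugation \cite[\S7.12]{VdB}, \cite{MT}. We use nothing else about these two notions.

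\begin{defi}
A {\bf trace-Poisson structure} on $A$ is a bilinear map $\{-,-\}_\natural:A\times A\to A/[A,A]$ such that, for every $N$, the formula
\begin{equation}\label{trace}
\{\Tr a,\Tr b\}=\Tr\,\{a,b\}_\natural
\end{equation}
defines a Poisson bracket on $M_N$.
\end{defi}

Every $H_0$-Poisson structure is a trace-Poisson structure \cite{CB}. Double Poisson and quasi-Poisson brackets give one, with $\{a,b\}_\natural=\ldb a,b\rdb'\ldb a,b\rdb''$.

\subsection{Algebraic leaves}

Let $M$ be an affine Poisson variety, possibly singular. Its iterated singular loci are Poisson subvarieties. The \emph{symplectic leaves} of $M$ are those of the resulting smooth strata, in the complex analytic sense \cite[\S3.5]{BG}. A leaf is a connected immersed complex manifold, whose dimension $d$ is the rank of the bracket at any of its points. Near a point, it is parametrized by composing the local flows of $d$ Hamiltonian vector fields which are independent at that point. A leaf is {\bf algebraic} if it is Zariski open in its Zariski closure.

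\begin{example}\label{ex:bad}
On $\C^3$ put $\{z,x\}=x$, $\{z,y\}=\lambda y$ and $\{x,y\}=0$, with $\lambda\notin\mathbb Q$. The leaves $y=cx^\lambda$, $c\ne0$, are Zariski dense surfaces.
\end{example}

We need two elementary facts.

\begin{lem}\label{lem:crit}
Let $L$ be a leaf of dimension $d$ and $x\in L$. If a neighbourhood of $x$ in $L$ lies in a locally closed subvariety $Z$ with $\dim_xZ\le d$, then $L$ is algebraic.
\end{lem}

\begin{proof}
The Zariski closure $V$ of $L$ is an irreducible Poisson subvariety \cite[Lemma 3.5]{BG}. By analytic continuation it is also the closure of any non-empty open part of $L$, so $\dim V=d$. Let $V^\circ$ be the set of smooth points of $V$ where the bracket has rank $d$. It is Zariski open in $V$, it is a union of leaves, and it meets the dense set $L$. It is also a connected symplectic manifold, so it is a single leaf. Hence $V^\circ=L$.
\end{proof}

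\begin{lem}\label{lem:rank}
Let $D$ be a matrix of regular functions on a variety.
\begin{itemize}
\item[(a)] If $v(D)=SD+DT$ along a trajectory of a vector field $v$, with $S$ and $T$ regular, then $\rk D$ is constant on this trajectory.
\item[(b)] Let $Z=\{y:\rk D(y)\le\rk D(x)\}$. For every $\xi\in T_xZ$, the derivative $\partial_\xi D$ maps $\ker D(x)$ into $\im D(x)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Locally $D(t)=g(t)D(0)h(t)$, where $\dot g=Sg$, $\dot h=hT$ and $g(0)$, $h(0)$ are identity matrices. The matrices $g$ and $h$ are invertible.

(b) Choose bases in which $D(x)=\mathrm{diag}(1_\rho,0)$. For $i,j>\rho$, border the first $\rho$ rows and columns by row $i$ and column $j$. The resulting minor vanishes on $Z$, and its differential at $x$ is $dD_{ij}$.
\end{proof}

\section{The leaves of the representation spaces}

In this section $A$ is a double Poisson algebra.

\subsection{The two-point Hamiltonian operator}

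\begin{defi}
For $Y\in R_{N'}$ and $X\in R_N$, let $\Theta(Y,X)$ be the linear operator on $m$-tuples of $N'\times N$ matrices given by
\begin{equation}\label{Theta}
\big(\Theta(Y,X)\eta\big)_\beta=\sum_{\alpha=1}^m\ldb x_\alpha,x_\beta\rdb'(Y)\;\eta_\alpha\;\ldb x_\alpha,x_\beta\rdb''(X).
\end{equation}
For $N'=N$ we denote by $\widehat\Theta(Y,X)=[\,\Theta(Y,X)\mid Y-X\,]$ the matrix of this operator with the vector $Y-X\in\MM_N^m$ appended as a last column.
\end{defi}

By \eqref{PB}, the Hamiltonian vector field $\{\ell_\eta,-\}$ has the value $\Theta(X,X)\eta$ at $X$. So $\Theta(X,X)$ is the Hamiltonian operator of \cite{MS}, and its image is the tangent space of the leaf through $X$. At a direct sum $W=\bigoplus X_i$, the operator $\Theta(W,W)$ acts on the block $(i,j)$ by $\Theta(X_i,X_j)$.

\begin{example}
For the quadratic brackets of \cite{ORS1,ARR}, with summation over repeated indices,
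$$
\big(\Theta(Y,X)\eta\big)_\beta=r_{\alpha\beta}^{\gamma\epsilon}\,Y_\gamma\eta_\alpha X_\epsilon
+a_{\alpha\beta}^{\epsilon\gamma}\,Y_\gamma Y_\epsilon\eta_\alpha
-a_{\beta\alpha}^{\gamma\epsilon}\,\eta_\alpha X_\epsilon X_\gamma .
$$
\end{example}

\subsection{A Lax equation}

Every Hamiltonian flow satisfies an equation of Lax type, in which a second representation plays the role of the spectral parameter.

\begin{prop}\label{prop:lax}
Let $v$ be a Hamiltonian vector field on the product Poisson variety $R_{N'}\times R_N$. There are matrices $S,T$ of regular functions such that
$$v(\Theta)=S\,\Theta+\Theta\,T .$$
If $N'=N$, then also $v(\widehat\Theta)=S\,\widehat\Theta+\widehat\Theta\,\widehat T$ for a regular matrix $\widehat T$.
\end{prop}

\begin{proof}
The Hamiltonian fields of linear functions generate all others over the ring of regular functions. So we may take $v=\{H,-\}$ with $H$ linear.

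Write the points $W$ of $R_{N'+N}$ in $2\times2$ block form, and regard $H$ as a linear function of the diagonal blocks. At $Y\oplus X$ its Hamiltonian field on $R_{N'+N}$ is block diagonal and equals $v$. Let $b_j$ be the entries of the upper right blocks, and $c_j$ the entries in the transposed positions. The matrix of $\Theta(Y,X)$ is then
$$\Theta_{jk}=\{c_k,b_j\}(Y\oplus X).$$

Under conjugation by $\mathrm{diag}(t1_{N'},1_N)$, the $b_j$ have weight $1$, the $c_j$ have weight $-1$, and the diagonal blocks have weight $0$. Hence $\{H,b_j\}$ and $\{H,c_k\}$ are represented by polynomials of weights $1$ and $-1$. At block diagonal points we therefore have
$$
d\{H,b_j\}=\sum_lS_{jl}\,db_l,\qquad d\{H,c_k\}=\sum_lT_{lk}\,dc_l,
$$
with $S,T$ polynomial in $(Y,X)$. The Jacobi identity gives
$$
v(\Theta_{jk})=\{c_k,\{H,b_j\}\}+\{\{H,c_k\},b_j\}=(S\Theta+\Theta T)_{jk}.
$$

Now let $N'=N$, and let $\gamma$ be the vector field $W\mapsto[W,E_{12}\otimes1_N]$. At $Y\oplus X$ we have $\gamma(b_j)=(Y-X)_j$. The diagonal blocks of $[W,E_{12}\otimes1_N]$ are $-W_{21}$ and $W_{21}$, so $\gamma(H)=-\sum_kw_kc_k$ with constants $w_k$. Since $\gamma$ preserves the bracket, at $Y\oplus X$ we get
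$$
\{H,\gamma(b_j)\}=\gamma\{H,b_j\}-\{\gamma(H),b_j\}=\big(S(Y-X)+\Theta w\big)_j .
$$
This is the second assertion, with $\widehat T=\left(\begin{smallmatrix}T&w\\0&0\end{smallmatrix}\right)$.
\end{proof}

\subsection{Equations of the leaves}

\begin{thm}\label{thm:rep}
Let $A$ be a finitely generated double Poisson algebra, $X\in R_N$ and $\rho=\rk\Theta(X,X)$. The variety
\begin{equation}\label{ZX}
Z_X=\{\,Y\in R_N:\ \rk\widehat\Theta(Y,X)\le\rho\,\}
\end{equation}
is smooth of dimension $\rho$ at $X$. The leaf through $X$ is a Zariski open subset of the irreducible component of $Z_X$ containing $X$. In particular, all leaves of $R_N$ are algebraic.
\end{thm}

\begin{proof}
Let $L$ be the leaf through $X$, so that $\dim L=\rho$. By Proposition \ref{prop:lax} and Lemma \ref{lem:rank}(a), the rank of $\widehat\Theta(Y,X)$ is constant for $Y\in L$. At $Y=X$ the last column is zero and the rank is $\rho$. Thus $L\subset Z_X$.

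The last basis vector lies in $\ker\widehat\Theta(X,X)$. The derivative of $\widehat\Theta(\cdot,X)$ in a direction $\xi$ sends this vector to $\xi$. Lemma \ref{lem:rank}(b) gives $T_XZ_X\subset\im\Theta(X,X)=T_XL$. Hence $Z_X$ is smooth of dimension $\rho$ at $X$, and Lemma \ref{lem:crit} completes the proof.
\end{proof}

\begin{remark}
The theorem is effective. Suppose that the $\ldb x_\alpha,x_\beta\rdb$ are written as expressions of degree at most $\nu$. Choose bases with $\Theta(X,X)=\mathrm{diag}(1_\rho,0)$, and border the first $\rho$ rows and columns of $\widehat\Theta(Y,X)$ by the last column and one more row. This gives $mN^2-\rho$ polynomials in $Y$ of degree at most $\nu\rho+1$. They vanish on $L$ and have independent differentials at $X$. By B\'ezout's theorem, the closure of $L$ in $\MM_N^m$ has degree at most $(\nu\rho+1)^{mN^2-\rho}$. Example \ref{ex:bad} with rational $\lambda$ shows that algebraic leaves of general Poisson brackets admit no bound of this kind.
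\end{remark}

\section{The leaves of the moduli spaces}

We now drop the assumption that $R_N$ is a Poisson variety.

\begin{thm}\label{thm:mod}
Let $A$ be a finitely generated algebra with a trace-Poisson structure. Assume one of the following:
\begin{itemize}
\item[(i)] the structure is induced by a double Poisson or a double quasi-Poisson bracket;
\item[(ii)] all the schemes $\Rep_n(A)$ are smooth.
\end{itemize}
Then all symplectic leaves of $M_N$ are algebraic, for every $N$.
\end{thm}

Condition (ii) holds for formally smooth algebras, such as free algebras, path algebras of finite quivers and group algebras of free groups. Some hypothesis is necessary, since Example \ref{ex:bad} is an $H_0$-Poisson structure on $A=\C[x,y,z]$.

The argument of Section 3 has to be modified, because $[Y\oplus X]$ and $[X\oplus X]$ need not lie on the same leaf of $M_{2N}$. We shall border the matrix of the bracket by the gauge vector fields. The rank of the bordered matrix remains constant even though the stabilizer jumps at $Y=X$.

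\subsection{Poisson brackets modulo gauge}

Let $U=\{h\ne0\}\subset R_n$, where $h$ is an invariant function. Let $\gamma_i$ be the vector fields $W\mapsto[W,f_i]$, for a basis $f_i$ of $\MM_n$.

\begin{defi}
A {\bf lift} of the trace-Poisson structure to $U$ is a $GL_n$-invariant skew biderivation $P$ of $\C[U]$ such that $P(\Tr a,\Tr b)=\Tr\{a,b\}_\natural$ and
\begin{equation}\label{Jac}
P(F,P(G,H))+\text{cycl.}=\sum_i\gamma_i(F)\,Q_i(G,H)+\text{cycl.}
\end{equation}
for some skew biderivations $Q_i$.
\end{defi}

In case (i), formula \eqref{PB} is a lift to the whole of $R_n$.

Given a lift, define $P_W$ by $\langle\eta,P_W\eta'\rangle=P(\ell_\eta,\ell_{\eta'})(W)$. Consider the operator on $\MM_n^m\oplus\MM_n$
\begin{equation}\label{D}
D_W(\eta,f)=\Big(P_W\eta+[W,f],\ \sum_\alpha[W_\alpha,\eta_\alpha]\Big).
\end{equation}
It depends equivariantly on $W$. Let $z_j$ be the matrix entries of $W$. With dual bases in the source and the target, its matrix is
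$$
D=\begin{pmatrix}\Pi&\Gamma\\-\Gamma^t&0\end{pmatrix},\qquad \Pi_{jk}=P(z_j,z_k),\quad \Gamma_{ji}=\gamma_i(z_j).
$$

\begin{lem}\label{lem:border}
Let $H\in\C[U]$ and $v=P(H,-)$. If all the functions $\gamma_i(H)$ vanish on a trajectory of $v$, then $\rk D$ is constant on this trajectory.
\end{lem}

\begin{proof}
Represent functions on $U$ by rational functions of the $z_l$, and put
$$
K_{jl}=\partial_l\big(v(z_j)\big),\qquad S_{ji}=Q_i(H,z_j),\qquad T_{il}=\partial_l\big(\gamma_i(H)\big).
$$
On the trajectory, \eqref{Jac} applied to $(H,z_j,z_k)$ reads
$$v(\Pi)=K\Pi+\Pi K^t+S\Gamma^t-\Gamma S^t.$$
The invariance of $P$ gives $v(\gamma_i(z_j))=\gamma_i(v(z_j))+P(z_j,\gamma_i(H))$, that is,
$$v(\Gamma)=K\Gamma+\Pi T^t.$$
Finally $(T\Gamma)_{ik}=\gamma_k\gamma_i(H)$. This matrix is symmetric on the trajectory, because $[\gamma_k,\gamma_i]$ is a linear combination of the $\gamma_l$. Together these identities say that
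$$
v(D)=\mathcal KD+D\mathcal K^t,\qquad \mathcal K=\begin{pmatrix}K&-S\\T&0\end{pmatrix}.
$$
We conclude by Lemma \ref{lem:rank}(a).
\end{proof}

\subsection{The doubling argument}

\begin{prop}\label{prop:double}
Let $X\in R_N$ be simple. Suppose that for some $k\ge2$ the trace-Poisson structure has a lift $P$ to a set $U\subset R_{kN}$ containing $X^{\oplus k}$. Then the leaf $L$ of $M_N$ through $[X]$ is algebraic.
\end{prop}

\begin{proof}
We may assume $d=\dim L>0$. For $a\in A$, let $t_i(a)$ be the function on $R_{kN}$ given by the trace of the $i$-th diagonal block of $a(W)$.

\smallskip\noindent\emph{Step 1: the bracket splits on direct sums.}
We claim that at all points $W=Y_1\oplus\dots\oplus Y_k$ near $X^{\oplus k}$,
\begin{equation}\label{split}
P\big(t_i(a),t_j(b)\big)(W)=\delta_{ij}\,\{\Tr a,\Tr b\}([Y_i]).
\end{equation}
Since $[X]$ is not isolated in $M_N$, the points with pairwise non-isomorphic simple summands are dense among these. So it is enough to treat such a point. Take $a_i$ and $b_j$ as in Lemma \ref{lem:traces}(b). At $W$, the functions $t_i(a)$ and $t_j(b)$ have the same differentials as $\Tr a_i$ and $\Tr b_j$. The left side of \eqref{split} is therefore
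$$
\Tr\{a_i,b_j\}_\natural(W)=\sum_l\{\Tr a_i,\Tr b_j\}([Y_l]).
$$
The quotient map is smooth at $Y_l$, so $d\Tr a_i=\delta_{il}\,d\Tr a$ at $[Y_l]$, and likewise for $b_j$. This proves \eqref{split}.

\smallskip\noindent\emph{Step 2: the leaf lies in a determinantal variety.}
Take $H=t_1(a)$. The field $v=P(H,-)$ is invariant under the block scalar torus $(\C^*)^k$, so its flow preserves the set of block diagonal points. At these points $\gamma_i(H)=0$, since $a(W)$ commutes with the projector on the first block. Thus Lemma \ref{lem:border} applies.

By \eqref{split}, this flow moves $[Y_1]$ by the Hamiltonian flow of $\Tr a$ and fixes $[Y_2],\dots,[Y_k]$. Compose $d$ such flows for small times, starting at $X^{\oplus k}$. Since $\rk D$ is invariant under conjugation, we find a neighbourhood $L_0$ of $[X]$ in $L$ such that
\begin{equation}\label{rkconst}
\rk D_{Y\oplus X^{\oplus(k-1)}}=\rk D_{X^{\oplus k}}\qquad\text{whenever }[Y]\in L_0 .
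\end{equation}

At a block diagonal point, $D$ commutes with the torus. It is then the direct sum of its restrictions to the weight spaces, and each off-diagonal block is a weight space. At $Y\oplus X^{\oplus(k-1)}$ the restriction to the block $(1,2)$ has the form
$$
D_{12}(Y)(\eta,f)=\Big(p_Y\eta+Yf-fX,\ \sum_\alpha(Y_\alpha\eta_\alpha-\eta_\alpha X_\alpha)\Big),
$$
where $\eta\in\MM_N^m$, $f\in\MM_N$, and $p_Y$ is the corresponding block of $P_W$.

For $Y$ near $X$, the rank of each restriction is at least its value at $X$. So \eqref{rkconst} forces $\rk D_{12}(Y)=\rk D_{12}(X)$ when $Y$ is near $X$ and $[Y]\in L_0$. Put
$$
Z=\{\,Y\in R_N\text{ simple}:\ Y\oplus X^{\oplus(k-1)}\in U,\ \ \rk D_{12}(Y)\le\rk D_{12}(X)\,\}.
$$
This set is locally closed and $GL_N$-stable. Its image in $M_N$ is locally closed and contains a neighbourhood of $[X]$ in $L$. By Lemma \ref{lem:crit} it remains to prove that $\dim T_XZ\le N^2-1+d$.

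\smallskip\noindent\emph{Step 3: the tangent space.}
Let $\mathcal V=\{[X,f]:f\in\MM_N\}$, which has dimension $N^2-1$. Its orthogonal is $\mathcal V^\perp=\{\eta:\sum_\alpha[X_\alpha,\eta_\alpha]=0\}$. The vector $(0,1_N)$ lies in $\ker D_{12}(X)$, and $\partial_\xi D_{12}$ sends it to $(\xi,0)$. Lemma \ref{lem:rank}(b) gives
$$T_XZ\subset\mathcal V+p_X(\mathcal V^\perp).$$
The right side has dimension $N^2-1$ plus the rank of the bilinear form $\langle\eta,p_X\eta'\rangle$ on $\mathcal V^\perp$. We must show that this rank is at most $d$.

Fix $\eta,\eta'\in\mathcal V^\perp$. By Lemma \ref{lem:traces}(a) they agree on $\Der(X)$ with $d\Tr a$ and $d\Tr b$ for some $a,b\in A$. The group $GL_2$ acting on the first two summands fixes $X^{\oplus k}$. Hence the form
$$(s,s')\mapsto P(\ell_{s\otimes\eta},\ell_{s'\otimes\eta'})(X^{\oplus k})$$
on $\mathfrak{sl}_2$ is invariant, and it equals $c\Tr(ss')$ for a constant $c$.

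Taking $(s,s')=(E_{21},E_{12})$ gives $c=\langle\eta,p_X\eta'\rangle$. Now take $s=s'=E_{11}-E_{22}$. At $X^{\oplus k}$ the function $\ell_{E_{ii}\otimes\eta}$ has the same differential as $t_i(a)$, and likewise for $\eta'$ and $b$. So \eqref{split} gives $2c=2\{\Tr a,\Tr b\}([X])$. The form $\langle\eta,p_X\eta'\rangle$ is thus a pull-back of the Poisson form at $[X]$, which has rank $d$.
\end{proof}

\subsection{Existence of lifts in the smooth case}

The next result is a variant of the de Rham--Saito division lemma \cite{Sai}.

\begin{prop}\label{prop:lift}
Assume (ii). Let $X\in R_N$ be simple, and suppose that $e=\dim_{[X]}M_N\ge2$. Then the trace-Poisson structure has a lift to a set $U\subset R_{5N}$ containing $X^{\oplus5}$.
\end{prop}

\begin{proof}
Put $n=5N$, $W_0=X^{\oplus5}$ and $\tau=\dim\Der(X)=N^2-1+e$. By smoothness, $R_n$ has dimension $25\tau$ at $W_0$.

We first bound the closed set $\Sigma\subset R_n$ of non-simple representations. It is the image, under a proper map, of the variety of pairs $(W,F)$ with $F$ a proper non-zero submodule of $W$. A point over $W_0$ has $F\simeq X^{\oplus j}$ with $1\le j\le4$. The variety of pairs fibres over a Grassmannian of dimension $j(5-j)N^2$. The fibre consists of block triangular representations, and its tangent space at this point has dimension at most $(25-j(5-j))\tau$. So every component of $\Sigma$ through $W_0$ has codimension at least
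$$\min_j\,j(5-j)(\tau-N^2)=4(e-1)\ge4 .$$

The orbit of $W_0$ is closed. We can therefore choose an invariant $h$, with $h(W_0)\ne0$, which vanishes on all components of $R_n$ and of $\Sigma$ not containing $W_0$. Then $U=\{h\ne0\}$ is smooth, affine and irreducible, and $U^s=U\setminus\Sigma$ has complement of codimension at least $4$. By the depth criterion for local cohomology \cite[\S3]{Har}, every vector bundle $\mathcal E$ on $U$ satisfies
$$H^0(U^s,\mathcal E)=H^0(U,\mathcal E),\qquad H^1(U^s,\mathcal E)=H^2(U^s,\mathcal E)=0 .$$
This has the following consequence. Let $0\to\mathcal E_2\to\mathcal E_1\to\mathcal E_0\to\mathcal F\to0$ be exact on $U^s$, where the $\mathcal E_i$ are restrictions of vector bundles on $U$. Then every section of $\mathcal F$ on $U^s$ comes from a section of $\mathcal E_0$ on $U$.

Let $\mathcal T$ be the tangent bundle of $U$, and $\fg$ the trivial bundle with fibre $\mathfrak{pgl}_n$. On $U^s$, the bundle $\fg$ is a subbundle of $\mathcal T$, and $\mathcal T/\fg$ is the pull-back of the tangent bundle of $M_n$. We have the exact Koszul complexes
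\begin{gather*}
0\to S^2\fg\to\fg\otimes\mathcal T\to\Lambda^2\mathcal T\to\Lambda^2(\mathcal T/\fg)\to0,\\
0\to S^3\fg\to S^2\fg\otimes\mathcal T\to\fg\otimes\Lambda^2\mathcal T\to\ker\big(\Lambda^3\mathcal T\to\Lambda^3(\mathcal T/\fg)\big)\to0 .
\end{gather*}
The bracket of $M_n$ is an invariant section of $\Lambda^2(\mathcal T/\fg)$. By the first sequence it comes from a bivector $P$ on $U$, which we may take invariant because $GL_n$ is reductive. The Jacobiator of $P$ vanishes on triples of invariant functions, so it maps to zero in $\Lambda^3(\mathcal T/\fg)$. By the second sequence it has the form \eqref{Jac}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mod}}

First let $X$ be simple. In case (i), Proposition \ref{prop:double} applies with $k=2$. In case (ii), the leaf through $[X]$ is a point if $\dim_{[X]}M_N\le1$. Otherwise Propositions \ref{prop:lift} and \ref{prop:double} apply with $k=5$.

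An arbitrary point of $M_N$ is $z=[\bigoplus_iX_i^{\oplus\mu_i}]$, where the $X_i\in R_{N_i}$ are simple and pairwise non-isomorphic. Let $L_i$ be the leaf through $[X_i]$, which we now know to be algebraic. Consider
$$
\sigma:\prod_iM_{N_i}\to M_N,\qquad([Y_i])_i\mapsto\Big[\bigoplus_iY_i^{\oplus\mu_i}\Big].
$$
We have $\sigma^*\Tr a=\sum_i\mu_i\Tr a(Y_i)$. By \eqref{trace}, $\sigma$ is a Poisson map once the bracket of the $i$-th factor is divided by $\mu_i$. Hence a neighbourhood of $z$ in its leaf lies in $\sigma(\prod L_i)$, whose closure has dimension at most $\sum\dim L_i$.

By Lemma \ref{lem:traces}(b), the differentials of the functions $\sigma^*\Tr a$ span the cotangent space of the product at $([X_i])_i$. So the rank of the bracket at $z$ is exactly $\sum\dim L_i$, and Lemma \ref{lem:crit} applies. \qed

\begin{remark}
Theorem \ref{thm:mod} restricts which Poisson brackets have non-commutative versions. For instance, the bracket of Example \ref{ex:bad} is not the case $N=1$ of any trace-Poisson structure on $\C\langle x,y,z\rangle$, or of any finitely generated double Poisson or quasi-Poisson algebra.
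\end{remark}

\section{Casimir functions}

\subsection{Completeness and the Dixmier--Moeglin equivalence}

Let $\mathfrak p$ be a prime Poisson ideal of an affine Poisson algebra. It is \emph{primitive} if it is the largest Poisson ideal in some maximal ideal. It is \emph{rational} if its zero set has only constant rational Casimirs. The \emph{Poisson Dixmier--Moeglin equivalence} says that each of these conditions is equivalent to $\mathfrak p$ being locally closed among the prime Poisson ideals.

\begin{thm}\label{thm:cas}
Let $M$ be $R_N$ as in Theorem \ref{thm:rep}, or $M_N$ as in Theorem \ref{thm:mod}.
\begin{itemize}
\item[(a)] Let $V\subset M$ be an irreducible closed Poisson subvariety on which the bracket has generic rank $\rho$. The field of rational Casimirs of $V$ has transcendence degree $\dim V-\rho$.
\item[(b)] The algebra $\C[M]$ satisfies the Poisson Dixmier--Moeglin equivalence.
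\end{itemize}
\end{thm}

\begin{proof}
(a) We use Bonnet's theorem \cite[Theorem 1.4]{Bon}. For a Lie algebra of vector fields on an irreducible complex affine variety $V$, the rational first integrals have transcendence degree $\dim V-p$. Here $p$ is the maximum over $x\in V$ of the dimension of the smallest invariant closed subvariety containing $x$. For the Hamiltonian fields this subvariety is the closure of the leaf through $x$. The leaves are algebraic, so $p=\rho$.

(b) Locally closed implies primitive, and primitive implies rational \cite[Lemma 3.2]{BG}. If $\mathfrak p$ is rational, (a) shows that its zero set has a Zariski open leaf. Every proper closed Poisson subvariety lies in the complement of this leaf, so $\mathfrak p$ is locally closed.
\end{proof}

\subsection{Explicit Casimirs}

For a double Poisson algebra the Casimirs can be computed without solving any differential equation. Let $V\subset R_N$ and $\rho$ be as in Theorem \ref{thm:cas}(a). Let $K=\C(V)$, and let $X$ be the generic point of $V$. Let $J$ be the ideal of the polynomial ring $K[Y]$, $Y\in\MM_N^m$, generated by the ideal of $R_N$ and the minors of size $\rho+1$ of $\widehat\Theta(Y,X)$.

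\begin{prop}\label{prop:explicit}
\begin{itemize}
\item[(a)] The coefficients of the reduced Gr\"obner basis of $J$, for any monomial order, are Casimirs. They include $\dim V-\rho$ algebraically independent functions.
\item[(b)] Let $A$ be free and $N'$ arbitrary. The ratios of the non-zero coefficients of $\det\Theta(Y,X)$, as a polynomial in $Y\in\MM_{N'}^m$, are Casimirs.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let a Hamiltonian derivation $v$ of $K$ act on $K[Y]$ through the coefficients. By Proposition \ref{prop:lax} it preserves $J$. If $g$ belongs to the reduced basis, then $g$ is monic, so $v(g)$ involves only the non-leading monomials of $g$. None of these is the leading monomial of an element of $J$. Hence $v(g)=0$.

On a dense open subset of $V$, the basis specializes to equations of $Z_X$. On this subset, the level set of the coefficients through $X$ consists of points $X'$ with $Z_{X'}=Z_X$. So it lies in $Z_X$, and by Theorem \ref{thm:rep} it has dimension at most $\rho$ at $X$. This gives the second assertion.

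(b) We have $v(\det\Theta)=(\Tr S+\Tr T)\det\Theta$. The first argument of (a) therefore applies to the principal ideal generated by $\det\Theta$.
\end{proof}

\begin{example}
Let $A=\C[x]$ and $\ldb x,x\rdb=x\otimes1-1\otimes x$, so that $R_N=\mathfrak{gl}_N^*$. Then $\Theta(Y,X)\eta=Y\eta-\eta X$. For $N'=1$ the determinant in (b) is the characteristic polynomial of $X$.
\end{example}

\subsection{The number of Casimirs for free algebras}

\begin{thm}\label{thm:count}
Let $A=\C\langle x_1,\dots,x_m\rangle$ carry a double Poisson bracket, and let $c(N)$ be the number of independent rational Casimirs on $R_N$. There are an integer $h$, with $0\le h\le m$, and a constant $C$ such that
$$hN^2\le c(N)\le hN^2+CN\qquad\text{for all }N.$$
\end{thm}

\begin{proof}
By Theorem \ref{thm:cas}, $c(N)$ is the minimum of $\dim\ker\Theta(X,X)$. So it is at least the minimum $\kappa(N)$ of $\dim\ker\Theta(Y,X)$ over $R_N\times R_N$.

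We claim that $N^2$ divides $\kappa(N)$. We adapt the division algebra argument of \cite{IQS}. Let $F=\C(s_1,t_1,s_2,t_2)$, and let $\zeta$ be a primitive $N$-th root of unity. For $i=1,2$, let $\Delta_i$ be the $F$-algebra with generators $u_i,v_i$ and relations $u_i^N=s_i$, $v_i^N=t_i$, $u_iv_i=\zeta v_iu_i$. The algebra $\Delta=\Delta_1\otimes_F\Delta_2^{\rm op}$ is a central localization of a skew polynomial ring. It is thus a domain of finite dimension over $F$, hence a division algebra.

Over an algebraic closure $\bar F$, each $\Delta_i$ is Zariski dense in $\Delta_i\otimes\bar F=\MM_N(\bar F)$. So the generic rank of $\Theta$ is attained at some $(Y,X)\in\Delta_1^m\times\Delta_2^m$. At this point \eqref{Theta} is an $m\times m$ matrix over $\Delta$. Row and column operations reduce it to $\mathrm{diag}(1,\dots,1,0,\dots,0)$, which proves the claim.

Let $h$ be the least of the integers $\kappa(N)/N^2$, attained at $N_0$. The lower bound follows. For the upper bound write $N=kN_0+s$ with $0\le s<N_0$. Take $W=X_0\oplus X_1\oplus\dots\oplus X_k$, with $X_0$ of size $s$ and $X_1,\dots,X_k$ generic of size $N_0$. Since $\Theta(W,W)=\bigoplus_{i,j}\Theta(X_i,X_j)$,
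\[
c(N)\le k(k-1)hN_0^2+m\,(kN_0^2+2kN_0s+s^2)\le hN^2+3mN_0N .\qedhere
\]
\end{proof}

\section{Quantization}

Let $A$ again be a free algebra with a double Poisson bracket. Let $\star$ be Kontsevich's star-product \cite{Kon} on the affine space $R_N$. It is the product induced by the double star-product of \cite{Saf}.

The tangent map of the formality morphism gives a series of differential operators $\Phi=\mathrm{id}+O(\hbar)$ which sends Casimirs to $\star$-central elements \cite[\S8]{Kon}. Both $\star$ and $\Phi$ are differential with polynomial coefficients, and this property comes from an identity between differential operators. So it persists in the algebra $\mathcal Q(U)=(\C[U][[\hbar]],\star)$ for any principal open set $U\subset R_N$.

For a general Poisson bracket this may give no central elements beyond the scalars. For trace-Poisson brackets it gives enough of them to realize the orbit method on a dense open set.

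\begin{thm}\label{thm:quant}
There are a non-empty principal open set $U\subset R_N$ and Casimirs $f_1,\dots,f_{c(N)}\in\C[U]$ with the following property. For every value $t$ of $f=(f_i)$, the algebra
$$\mathcal Q(U)[\hbar^{-1}]\,\big/\,\big(\Phi(f_i)-t_i\big)$$
is a finite product of simple algebras. Its factors correspond to the leaves $L$ which meet $U\cap\{f=t\}$. The factor attached to $L$ is a deformation quantization of $L\cap U$, with $\hbar$ inverted.
\end{thm}

\begin{proof}
By Theorem \ref{thm:cas} we can choose $U$ and the $f_i$ so that, at every point of $U$, the $df_i$ are independent and the bracket has corank $c(N)$. The fibre $F_t=U\cap\{f=t\}$ is then smooth and symplectic. Each leaf $L$ is an irreducible variety, so $L\cap U$ is connected. Hence the components of $F_t$ are the sets $L\cap U$ of the statement.

The $f_i-t_i$ form a regular sequence and their lifts are central. So $\mathcal Q_t=\mathcal Q(U)/(\Phi(f_i)-t_i)$ is a topologically free deformation of $\C[F_t]$. The idempotents of $\C[F_t]$ lift to idempotents $\varepsilon$ of $\mathcal Q_t$. These are central, because $\varepsilon\mathcal Q_t(1-\varepsilon)$ and $(1-\varepsilon)\mathcal Q_t\varepsilon$ are direct summands which vanish modulo $\hbar$. Thus $\mathcal Q_t$ is a product of deformations $\mathcal Q_L$ of the algebras $\C[L\cap U]$.

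Let $I$ be a non-zero ideal of $\mathcal Q_L[\hbar^{-1}]$. The reduction of $I\cap\mathcal Q_L$ modulo $\hbar$ is a non-zero Poisson ideal on a connected symplectic variety, so it contains $1$. Then $I$ contains an invertible element $1+O(\hbar)$.
\end{proof}

\section{Conclusion}

Compatibility with direct sums forces the leaves of trace-Poisson brackets to be algebraic, under the hypotheses of Theorems \ref{thm:rep} and \ref{thm:mod}. For a double Poisson algebra, the leaves and a complete set of Casimirs are computed from the single matrix $\widehat\Theta(Y,X)$. This applies in particular to every member of a pencil of double Poisson brackets, and so supplies the Casimirs used in the bi-Hamiltonian constructions of \cite{ORS1}.

Several questions remain. Theorem \ref{thm:quant} concerns only generic leaves, and we do not know whether every leaf is attached to a primitive ideal of the quantization. For the quadratic exchange algebras of \cite{ARR}, one would like a quantum counterpart of $\det\Theta(Y,X)$, in the manner of the Capelli determinant. Finally, our arguments use finite generation. They do not cover parameter-dependent solutions of the associative Yang--Baxter equation, whose phase spaces are infinite-dimensional.

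\end{document}
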